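\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}

\title{Galois representations with Weyl group image and applications to the number of algebraic tori of bounded conductor}
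\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J. Lee conjectured that the number of $n$-dimensional algebraic tori over $\Q$ with Artin conductor at most $X$ is asymptotic to $c_nX(\log X)^{n-1}$. We prove this for $n=2$ and $n=3$, with explicit constants. In every dimension we prove the corresponding formula for the tori whose simple factors have dimension at most three. The main step is to count, by conductor, the Galois representations whose image is the Weyl group of type $G_2$ or $B_3$.
\end{abstract}

\section{Introduction}

The Galois action on the characters of an $n$-dimensional torus over $\Q$ gives a representation $G_\Q\to\GL_n(\Z)$. Its Artin conductor is called the conductor of the torus. Let $N_n(X)$ be the number of isomorphism classes of such tori with conductor at most $X$. The Weil restriction of $\mathbb G_m$ from a number field $K$ has conductor $|\disc K|$, so estimating $N_n(X)$ extends the problem of counting number fields. J. Lee \cite[Conjecture 3.1]{L1} conjectured that, for every $n$,
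\begin{equation}\label{lee}
N_n(X)\sim c_nX(\log X)^{n-1}\quad\text{for some } c_n>0 .
\end{equation}
For $n=1$ this is the count of quadratic fields. For $n=2$ and $n=3$, Lee \cite{L1,L2} obtained
\[
X(\log X)^{n-1}\ll N_n(X)\ll X^{1+(\log 2+o(1))/\log\log X}.
\]
Assuming the Cohen--Lenstra heuristics for the prime $3$, he improved the upper bounds to
\[
N_2(X)\ll X(\log X)^{1+o(1)},\qquad N_3(X)\ll X(\log X)^4\log\log X .
\]
These are the estimates recorded in his recent paper \cite{L3}, which gives a polynomial upper bound in every dimension.

Lee also stated a conjecture of Malle type for the tori with a given image $H\subset\GL_n(\Z)$ \cite[Conjecture 3.3]{L1}. It is a case of a question of J. Ellenberg and A. Venkatesh \cite{EV}. In dimension two he verified it for every $H$ except the dihedral group of order $12$. For the dihedral group of order $8$ he used the theorem of S. A. Altu\u g, A. Shankar, I. Varma and K. H. Wilson \cite{ASVW}.

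In Theorems \ref{t1} and \ref{t2} we count the representations whose image is the Weyl group of type $G_2$ or $B_3$. In Theorem \ref{t3} we deduce, for every $n$, an asymptotic formula for the tori with simple factors of dimension at most three. \emph{Corollaries \ref{c1} and \ref{c2} prove \eqref{lee} unconditionally for $n=2$ and $n=3$. Corollary \ref{c3} completes the conjecture of Malle type in dimension two, and proves it for the three largest groups in dimension three.} We do not prove \eqref{lee} for $n\ge4$; see Remark \ref{r4}.

Theorem \ref{t1} depends on a divisor sum over discriminants of cubic fields, which lies just beyond the level of distribution obtained by M. Bhargava, T. Taniguchi and F. Thorne \cite{BTT}. Sums of this kind were first evaluated by P. Koymans, R. Lemke Oliver, E. Sofos and F. Thorne \cite{KLST}, in their work on $6$-torsion and on Galois $D_6$-fields ordered by discriminant. Our Lemma \ref{l2} is a variant of their result, and we follow their separation of small and central divisors. Since we need no error term, Sperner's theorem can replace their use of Hooley's $\Delta$-function.

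Theorem \ref{t2} starts, as do \cite{ASVW,Kl}, from a formula of H. Cohen, F. Diaz y Diaz and M. Olivier \cite{CDO}. When we order by conductor, cubic subfields of all sizes contribute to the main term. We handle the large ones with a zero density estimate, a tool applied to families of number fields in \cite{PTW}.

\subsection{Notations}
\begin{enumerate}
\item The letter $p$ denotes a prime. The number of distinct prime factors of $m$ is $\omega(m)$, and $\omega_y(m)$ counts those that are at most $y$. The $k$-fold divisor function is $\tau_k$.
\item Number fields are counted up to isomorphism. We write $D_K=|\disc K|$, $h_2(K)$ for the size of the $2$-torsion of the class group, $r_2(K)$ for the number of complex places, and $\kappa_K$ for the residue of $\zeta_K$ at $1$.
\item For a cubic field or \'etale cubic algebra $K$, the permutation representation on its embeddings is written $1\oplus\rho_K$. Artin conductors are denoted by $\ff$, so that $\ff(\rho_K)=D_K$ and $\ff(\Ind_K^\Q\theta)=D_K\,N\ff(\theta)$.
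\item Implied constants may depend on $n$ and $\eps$.
\end{enumerate}

\section{Four families of representations and statement of the main results}

\subsection{Four families of representations}

By a \emph{representation} we mean a continuous homomorphism $G_\Q\to\GL_d(\Q)$, taken up to isomorphism. For a family $\mathcal F$, we write $\mathcal F(X)$ for the number of its members of conductor at most $X$. We write $I_d(X)$ for the number of $d$-dimensional representations of conductor at most $X$ that are irreducible over $\Q$.

\begin{definition}
Let $\cA$ be the family of nontrivial quadratic characters. Let $\cB$ and $\cC$ be the families of two-dimensional representations whose image is dihedral of order $8$ and $12$ respectively. Let $\cD$ be the family of three-dimensional representations whose image is conjugate to the group $W=\{\pm1\}^3\rtimes S_3$ of signed permutation matrices.
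\end{definition}

The four images are the Weyl groups of types $A_1$, $B_2$, $G_2$ and $B_3$.

\begin{definition}
Put
\begin{align*}
\alpha&=\frac6{\pi^2},&
\beta&=\frac38\prod_p\Big(1-\frac1{p^2}-\frac2{p^3}+\frac2{p^4}\Big),\\
\gamma&=\frac{83}{264}\prod_p\Big(1-\frac4{p^3}+\frac3{p^4}\Big),&
\delta&=\frac5{24}\prod_p\Big(1-\frac1p\Big)^2\Big(1+\frac2p+\frac4{p^2}+\frac3{p^3}\Big).
\end{align*}
Let $\lambda_m$ be the number of subspaces of $\F_2^m$ that contain none of the $m$ standard basis vectors, and put
\begin{equation}\label{cn}
c_n=\frac1{(n-1)!}\sum_{\substack{a,b,c\ge0\\ a+2b+2c=n}}\lambda_{a+b}\,\frac{\alpha^a\beta^b\gamma^c}{a!\,b!\,c!}.
\end{equation}
\end{definition}

It is known that
\begin{equation}\label{AB}
\cA(X)\sim\alpha X,\qquad \cB(X)\sim\frac\beta2X\log X .
\end{equation}
Indeed, there are $(\beta+o(1))X\log X$ isomorphism classes of quartic $D_4$-fields of conductor at most $X$, and each member of $\cB$ corresponds to two of them. This count is due to \cite{ASVW}. We use it in the form proved by M. Friedrichsen \cite[Theorem 1.1]{Fr}; the constant quoted in \cite{L1} is twice his.

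\subsection{Statement of the main results}

\begin{theorem}\label{t1}
We have $\cC(X)\sim\dfrac\gamma2X\log X$.
\end{theorem}

\begin{theorem}\label{t2}
Both $\cD(X)$ and $I_3(X)$ are equal to $\delta X\log X+O\big(X(\log\log X)^6\big)$.
\end{theorem}

\begin{theorem}\label{t3}
Let $n\ge1$.
\begin{enumerate}
\item The number of $n$-dimensional tori over $\Q$ of conductor at most $X$ that are isogenous to a product of tori of dimension at most $3$ is asymptotic to $c_nX(\log X)^{n-1}$.
\item If $I_d(X)=o\big(X(\log X)^{d-1}\big)$ for $4\le d\le n$, then \eqref{lee} holds with the constant \eqref{cn}.
\end{enumerate}
\end{theorem}

\subsection{Applications}

\subsubsection{Tori of dimension two and three}

\begin{corollary}\label{c1}
We have $N_2(X)\sim(\alpha^2+\beta+\gamma)\,X\log X$.
\end{corollary}

\begin{corollary}\label{c2}
We have $N_3(X)\sim\big(\tfrac12\alpha^3+\alpha\beta+\tfrac12\alpha\gamma\big)\,X(\log X)^2$.
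\end{corollary}

\subsubsection{Tori with a given Galois image}

Let $N_n(X;H)$ count the tori in $N_n(X)$ whose image is conjugate to $H$ in $\GL_n(\Z)$. The groups below have two conjugacy classes of reflections, so Lee's prediction for them is a constant times $X\log X$.

\begin{corollary}\label{c3}
If $H\subset\GL_2(\Z)$ has order $12$, then $N_2(X;H)\sim\gamma X\log X$. If $H\subset\GL_3(\Z)$ has order $48$, then
\[
N_3(X;H)=\delta X\log X+O\big(X(\log\log X)^6\big).
\]
\end{corollary}

\begin{remark}\label{r4}
An unramified quadratic character $\theta$ of a quartic field $K$ gives the representation $\Ind_K^\Q\theta$ of conductor $D_K$, and each representation arises from boundedly many pairs $(K,\theta)$. So the case $n=4$ of \eqref{lee} would imply $\sum_{D_K\le X}h_2(K)\ll X(\log X)^3$ for quartic fields. As far as we know, this bound is open.
\end{remark}

\section{Proof of Theorem \ref{t1}}

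\subsection{Cubic fields with local conditions}

For an \'etale cubic algebra $E$ over $\Q_p$, let $D_E$ be the power of $p$ that generates its discriminant, and put $\nu(E)=1/(D_E|\Aut E|)$. The splitting types $(111)$, $(12)$, $(3)$, $(1^21)$, $(1^3)$ have total $\nu$-mass
\begin{equation}\label{mass}
1/6,\qquad 1/2,\qquad 1/3,\qquad 1/p,\qquad 1/p^2 .
\end{equation}
A local specification $\Sigma$ is a choice, for each $p$, of a set $\Sigma_p$ of such algebras. Write the number of cubic fields with $0<\pm\disc K\le X$ and $K\otimes\Q_p\in\Sigma_p$ for all $p$ as
\[
c^\pm X\prod_p\Big(1-\frac1p\Big)\nu(\Sigma_p)+\Delta^\pm(X,\Sigma),\qquad c^+=\frac1{12},\quad c^-=\frac14 .
\]
We use the following form of Theorems 1.3 and 1.4 of \cite{BTT}, in which the secondary terms are absorbed into the errors.

\begin{thmA}
\begin{enumerate}
\item[(i)] If $\Sigma_p$ is a union of splitting types for $p\mid q$ and is unrestricted for $p\nmid q$, then $\Delta^\pm(X,\Sigma)\ll X^{5/6}+X^{2/3+\eps}q^{2/3}$.
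\item[(ii)] Fix an integer $U$ and arbitrary $\Sigma_p$ for $p\mid U$. For $dt$ squarefree and prime to $U$, complete these to a specification $\Sigma^{d,t}$ by asking for type $(1^21)$ at $p\mid d$, type $(1^3)$ at $p\mid t$, and any type other than $(1^3)$ at the remaining primes. Then, for $1\le R\le X$,
\[
\sum_{d\le R}\ \sum_{t\le X^{1/2}}|\Delta^\pm(X,\Sigma^{d,t})|\ll_U X^{5/6+\eps}+X^{2/3+\eps}R^{2/3}.
\]
\end{enumerate}
\end{thmA}

We also use the classical fact that only $O(X^{1/2})$ cubic fields with $D_K\le X$ are cyclic.

\subsection{Two lemmas on divisor sums}

The first lemma is a bound of the kind studied in \cite{Wo,CKPS}. We need it uniformly in $y$, and we prove it by the method of Erd\H os \cite{Er}.

\begin{lemma}\label{l1}
For $2\le y\le Z$ we have $\sum_{D_K\le Z}2^{\omega_y(D_K)}\ll Z\log y$, where $K$ runs over cubic fields.
\end{lemma}

\begin{proof}
Put $z=Z^{1/6}$ and $f=2^{\omega_y}$. By Theorem A(i),
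\begin{equation}\label{div}
\#\{K: D_K\le Z,\ d\mid D_K\}\ll Z/d\qquad(d\le z \text{ squarefree}).
\end{equation}
List the prime factors of $D_K$ in increasing order. Let $a$ be the longest initial product that is at most $z$, and let $b$ be the product of the remaining primes. Let $P$ be the least prime factor of $b$, with $P=\infty$ if $b=1$.

If $P>z^{1/2}$, then $\omega(b)\le12$. So $f(D_K)$ is at most $2^{12}$ times the number of squarefree $d\mid D_K$ with $d\le z$ and with no prime factor above $y$. By \eqref{div}, these fields contribute $\ll Z\prod_{p\le y}(1+1/p)\ll Z\log y$.

Otherwise $z^{1/(j+1)}<P\le w:=z^{1/j}$ for some $j\ge2$. Then $\omega(b)\le6(j+1)$ and $a>z/P\ge z^{1/2}$, and all prime factors of $a$ are less than $w$. With $u=10/\log w$ we have $a^u>\exp(5j)$. Hence
\[
f(D_K)\le2^{6j+6}\exp(-5j)f(a)a^u=2^{6j+6}\exp(-5j)\sum_{d\mid a}\prod_{p\mid d}\big(f(p)p^u-1\big).
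\]
For $p\le w$ we have $0\le f(p)p^u-1\le \mathbf 1_{p\le y}+O(\log p/\log w)$. By \eqref{div}, the fields with a given $j$ therefore contribute
\[
\ll 64^j\exp(-5j)\,Z\prod_{p\le w}\Big(1+\frac{f(p)p^u-1}p\Big)\ll64^j\exp(-5j)\,Z\log y .
\]
The sum over $j$ converges, since $64<\exp5$.
\end{proof}

Let $r_K$ and $t_K$ be the products of the primes $p\ge5$ that have type $(1^21)$ and $(1^3)$ in $K$ respectively. Fix \'etale cubic algebras $E_2$ over $\Q_2$ and $E_3$ over $\Q_3$, and a squarefree $e$ prime to $6$. Put
\[
V(Z)=V(Z;E_2,E_3,e)=\sum_K2^{\omega(r_Kt_K)},
\]
where $K$ runs over the cubic fields with $K\otimes\Q_p\cong E_p$ for $p=2,3$, with $(r_Kt_K,e)=1$ and with $r_Kt_K^2\le Z$. These fields have $D_K=D_{E_2}D_{E_3}r_Kt_K^2$.

\begin{lemma}\label{l2}
As $Z\to\infty$, we have $V(Z)\sim v\,Z\log Z$, where
\[
v=\frac1{3|\Aut E_2||\Aut E_3|}\prod_{p\mid6e}\Big(1-\frac1p\Big)^2\prod_{p\nmid6e}\Big(1-\frac1p\Big)^2\Big(1+\frac2p+\frac2{p^2}\Big).
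\]
\end{lemma}

\begin{proof}
Fix $0<\eta<1/10$ and put $R=Z^{1/2-\eta}$. Summing over the same fields, let
\[
V_0=2\sum_K2^{\omega(t_K)}\,\#\{d\mid r_K: d\le R\}.
\]

\emph{Small divisors.} Apply Theorem A(ii) with $U=6e$ and $X=D_{E_2}D_{E_3}Z$, asking that the primes dividing $e$ be unramified. Put $g(m)=\prod_{p\mid m}(p+1)^{-1}$. By \eqref{mass}, the number of our fields with $d\mid r_K$ and $t_K=t$ has main term
\begin{equation}\label{mt}
\frac{g(d)g(t)}t\cdot\frac Z{3|\Aut E_2||\Aut E_3|}\prod_{p\mid6e}\Big(1-\frac1p\Big)\prod_{p\nmid6e}\Big(1-\frac1{p^2}\Big).
\end{equation}
As $2^{\omega(t)}\ll Z^\eps$, the errors contribute $O(Z^{5/6+2\eps}+Z^{1-2\eta/3+2\eps})=o(Z)$ to $V_0$.

To sum the main terms, we remove the polar factor from the associated double Dirichlet series (see \cite[\S3]{EST} for such factorizations in general):
\[
\sum_{(dt,6e)=1}\mu^2(dt)\frac{g(d)}{d^{s_1}}\,\frac{2^{\omega(t)}g(t)}{t^{1+s_2}}
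=\prod_{p\nmid6e}\Big(1+\frac{p^{-s_1}+2p^{-1-s_2}}{p+1}\Big)=\zeta(1+s_1)H(s_1,s_2).
\]
The Dirichlet series $H$ converges absolutely for $\Re s_1,\Re s_2>-1/2$. So the sum of the coefficients on the left over $d\le R$ and $t\le X^{1/2}$ is $(H(0,0)+o(1))\log R$. Here
\[
H(0,0)=\prod_{p\mid6e}\Big(1-\frac1p\Big)\prod_{p\nmid6e}\Big(1-\frac1p\Big)\frac{1+2/p+2/p^2}{1+1/p}.
\]
Together with \eqref{mt}, this gives $V_0\sim(1-2\eta)vZ\log Z$.

\emph{Central divisors.} By Theorem A(ii) with $R=1$, only $O(Z^{1-\eta})$ of our fields have $t_K>Z^\eta$. Those with $t_K\le Z^\eta$ and $r_K<Z^{1-3\eta}$ have $D_K\ll Z^{1-\eta}$. Both sets contribute $o(Z)$ to $V$ and to $V_0$.

Let $K$ be one of the remaining fields. Both $R$ and $r_K/R$ lie in the interval $\mathcal I=[Z^{1/2-2\eta},Z^{1/2+\eta}]$. The symmetry $d\mapsto r_K/d$ gives
\[
\big|2^{\omega(r_K)}-2\,\#\{d\mid r_K:d\le R\}\big|\le\#\{d\mid r_K: d\in\mathcal I\}.
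\]
Put $y=Z^{3\eta}$, and let $k$ be the number of prime factors of $r_K$ above $y$. Among the divisors in $\mathcal I$ that have the same prime factors up to $y$, none divides another. By Sperner's theorem, the right side is therefore at most
\[
2^{\omega(r_K)-k}\binom k{\lfloor k/2\rfloor}\le\frac{2^{\omega(r_K)}}{\sqrt{k+1}}\le2^{\omega(r_K)}\big(J^{-1/2}+2^{J-k}\big)
\]
for any $J\ge1$. Since $t_K\le y$, we have $\omega(r_Kt_K)-k\le\omega_y(D_K)$. Two applications of Lemma \ref{l1} now give
\[
|V(Z)-V_0|\ll\big(J^{-1/2}+2^J\eta\big)Z\log Z+o(Z),
\]
with an absolute implied constant. Let $Z\to\infty$, then $\eta\to0$, then $J\to\infty$.
\end{proof}

\subsection{Conclusion of the proof}

Let $M_1(X)$ be the number of pairs $(K,\psi)$, with $K$ a non-Galois cubic field and $\psi$ a character of $G_\Q$ with $\psi^2=1$, such that $\ff(\rho_K\otimes\psi)\le X$. The twist $\rho_K\otimes\psi$ belongs to $\cC$ unless $\psi\in\{1,\det\rho_K\}$. Each member of $\cC$ comes from exactly two pairs, which have the form $(K,\psi)$ and $(K,\psi\det\rho_K)$. Hence
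\begin{equation}\label{half}
\cC(X)=\tfrac12M_1(X)+O(X).
\end{equation}

A character $\psi$ is determined by a character $\psi_2$ of $\Z_2^\times$, a character $\psi_3$ of $\Z_3^\times$, both of order at most $2$, and the set of primes $p\ge5$ at which it ramifies. These data can be chosen freely.

For $p\ge5$ the inertia acts on $\rho_K\otimes\psi$ through a tame cyclic group, and the conductor exponent is the codimension of the fixed space. If $p\mid r_K$, the generator is a reflection and the exponent is $1$, whatever $\psi$ is. If $p\mid t_K$, the generator has order $3$ or $6$ and the exponent is $2$. Otherwise the exponent is $2$ or $0$ according as $\psi$ ramifies at $p$ or not.

Let $e$ be the product of the primes $p\nmid6r_Kt_K$ at which $\psi$ ramifies, and put $E_p=K\otimes\Q_p$. We have shown that
\begin{equation}\label{cond}
\ff(\rho_K\otimes\psi)=\ff(E_2,\psi_2)\,\ff(E_3,\psi_3)\,r_Kt_K^2e^2 ,
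\end{equation}
where $\ff(E_p,\psi_p)$ is the local conductor, which depends only on $E_p$ and $\psi_p$. There are $2^{\omega(r_Kt_K)}$ characters $\psi$ with given $\psi_2$, $\psi_3$ and $e$. So
\[
M_1(X)=\sum_{E_2,\psi_2,E_3,\psi_3}\ \sum_{(e,6)=1}\mu^2(e)\,V\Big(\frac X{\ff(E_2,\psi_2)\ff(E_3,\psi_3)e^2};E_2,E_3,e\Big)+O(X^{1/2+\eps}),
\]
where the error accounts for the cyclic fields.

By Lemma \ref{l1} we have $V(Z)\ll Z\log2Z$ for $Z\ge1$, uniformly in $e$. We may therefore apply Lemma \ref{l2} term by term, by dominated convergence. This gives
\[
M_1(X)\sim\frac13\prod_p\Big(1-\frac1p\Big)^2m_p\cdot X\log X ,
\]
where $m_p=1+2/p+3/p^2$ for $p\ge5$, and
\begin{equation}\label{mp}
m_p=\sum_E\sum_{\psi_p}\frac1{|\Aut E|\,\ff(E,\psi_p)}\qquad(p=2,3).
\end{equation}
In \S\ref{local} we show that $\frac13\prod_p(1-1/p)^2m_p=\gamma$. By \eqref{half}, Theorem \ref{t1} follows.\qed

\section{Proof of Theorem \ref{t2}}

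\subsection{Known results}

In this section $\theta$ denotes a character of $G_K$ with $\theta^2=1$. Let $K$ have degree $2$ or $3$, and let $\theta$ correspond to $K(\sqrt\xi)$. Write $(\xi)=\mathfrak a\mathfrak b^2$ with $\mathfrak a$ integral and squarefree. Then $N\mathfrak a\le8N\ff(\theta)$, and each $\mathfrak a$ comes from $O(h_2(K))$ characters.

The field $K$ has $O(D_K^\eps Y)$ ideals of norm at most $Y$. This follows from the bound $\tau_3(m)$ for the number of ideals of norm $m$ when $Y\le D_K^{10}$, and from the convexity bound for $\zeta_K$ and $\kappa_K\ll(\log D_K)^2$ otherwise. Hence
\begin{equation}\label{quad}
\#\{\theta:N\ff(\theta)\le Y\}\ll h_2(K)D_K^\eps\,Y .
\end{equation}
For cubic fields we have $h_2(K)\ll D_K^{0.279}$ by \cite{BSTTTZ}. By Bhargava's theorem \cite[Theorem 5]{Bh}, we also have
\begin{equation}\label{h2}
\sum_{D_K\le X}h_2(K)\ll X\qquad(K\text{ non-Galois cubic}).
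\end{equation}

\begin{thmB}[{\cite[Theorem 1.1]{CDO}}]
For any number field $K$ and $\Re s>1$,
\[
\sum_\theta N\ff(\theta)^{-s}=\frac{2^{-r_2(K)}}{\zeta_K(2s)}\sum_{\mathfrak c\mid2}N(2/\mathfrak c)^{1-2s}\sum_\chi L_{\mathfrak c}(s,\chi).
\]
Here $\chi$ runs over the characters of order at most $2$ of the ray class group modulo $\mathfrak c^2$, and $L_{\mathfrak c}$ omits the Euler factors at the primes dividing $\mathfrak c$.
\end{thmB}

\begin{thmC}[{\cite[Theorem 2]{KM}}]
Fix $m$. Consider $O(X)$ cuspidal automorphic representations of $\GL_m$ over $\Q$ of conductor $O(X)$. Assume that they satisfy the Ramanujan conjecture at the finite places and have the same archimedean component. There is a constant $c>0$ such that, for $0<\eta\le1/4$ and $T\ge2$, their $L$-functions have in total $O(T^cX^{c\eta})$ zeros with $\Re s\ge1-\eta$ and $|\Im s|\le T$.
\end{thmC}

\subsection{Two lemmas on Hecke characters}

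Let $\cP(X)$ be the set of pairs $(K,\chi)$, where $K$ is a non-Galois cubic field with $D_K\le X$, and $\chi$ is the primitive character attached to a character of order at most $2$ of the ray class group modulo $4$. Each $K$ has $O(h_2(K))$ such characters, so \eqref{h2} gives $|\cP(X)|\ll X$.

Let $G(s)=Q(2^{-s})/\zeta_K(2s)$, where $Q$ is a polynomial whose degree and coefficients are bounded by an absolute constant. The Dirichlet series $G$ converges absolutely, with a uniform bound, for $\Re s\ge3/4$. Write
\[
G(s)L(s,\chi)=\sum_m b(m)m^{-s},\qquad S(Y)=\sum_{m\le Y}b(m).
\]
Then
\begin{equation}\label{triv}
b(m)\ll\tau_6(m),\qquad S(Y)\ll Y(\log2Y)^2 .
\end{equation}
Put $\ell=\log\log X$ and $Y_0=\exp(10\ell^2)$.

\begin{lemma}\label{l3}
There is a set $\cE\subset\cP(X)$ with $|\cE|\ll X^{1/4}$ that has the following property. If $(K,\chi)\in\cP(X)$ and $Y_0\le Y\le X$, and if either $(K,\chi)\notin\cE$ or $D_K\le Y$, then
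\[
S(Y)=\mathbf 1_{\chi=1}\,\kappa_KG(1)Y+O\big(Y(\log X)^{-3}\big).
\]
\end{lemma}

\begin{proof}
Use the truncated Perron formula on the line $\Re s=1+1/\log X$ with height $T=(\log X)^{100}$. In its error term, the integers $m$ with $|\log(Y/m)|\ge T^{-1/2}$ contribute $O(YT^{-1/2}(\log X)^6)$. By the Cauchy--Schwarz inequality and \eqref{triv}, the others contribute $O(YT^{-1/4}(\log X)^{18})$. Both bounds are acceptable.

Suppose first that $D_K\le Y$, and move the contour to $\Re s=3/4$. The convexity bound gives $L(s,\chi)\ll(D_KT^3)^{1/7}$ there, so the new vertical segment contributes $O(Y^{25/28}T)$. By the Phragm\'en--Lindel\"of principle, the horizontal segments contribute $O(Y^{25/28}T+Y(\log X)^3/T)$. As $Y\ge Y_0$, the assertion follows.

We now define $\cE$. If $\Ind_K^\Q\chi$ is irreducible over $\mathbb C$, then $L(s,\chi)=L(s,\Pi)$ for a cuspidal $\Pi$ on $\GL_3$, by \cite[\S14]{JPSS}. Otherwise, by Frobenius reciprocity, $\chi$ is the restriction of a character $\psi$ of $G_\Q$. We have $\psi^2=1$ because $K$ has no nontrivial abelian subfield. Every prime has a factor in $K$ with odd ramification index, so $\psi$ is unramified at odd primes and has conductor dividing $8$. In this case $L(s,\chi)=L(s,\psi)L(s,\Pi)$, where $\Pi$ is the cuspidal representation of $\GL_2$ attached to the dihedral representation $\rho_K\otimes\psi$.

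In both cases $\Pi$ has conductor $O(X)$, satisfies the Ramanujan conjecture, and has one of finitely many archimedean components. Each $\Pi$ comes from $O(1)$ pairs, since $K$ lies in the field of bounded degree cut out by the corresponding Artin representation. Let $\cE$ be the set of pairs for which $L(s,\Pi)$ has a zero with $\Re s\ge1-\eta$ and $|\Im s|\le T+3$. If $\eta$ is a small enough absolute constant, Theorem C gives $|\cE|\ll X^{1/4}$.

Let $(K,\chi)\notin\cE$, and consider circles centred at a point $s_0$ with $\Re s_0=2$ and $|\Im s_0|\le T$. The function $\log L(s,\Pi)$ is holomorphic in the disc of radius $1+\eta$, where its real part is at most $O(\log X)$. By the Borel--Carath\'eodory theorem it is $O(\log X)$ on the circle of radius $1+\eta/2$. By the Euler product it is $O(\log\ell)$ on the circle of radius $1-1/\ell$. Hadamard's three circles theorem then shows that, in the disc of radius $1+1/\ell$,
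\[
\log L(s,\Pi)\ll(\log X)^{O(1/\ell)}\log\ell\ll\log\ell .
\]

Move the contour to $\Re s=1-1/\ell$. On the three new segments we have $L(s,\psi)\ll\ell$, and hence $L(s,\chi)\ll\ell^{O(1)}$. They contribute $O(\ell^{O(1)}(Y^{1-1/\ell}+Y/T))$. This is acceptable because $Y^{-1/\ell}\le(\log X)^{-10}$.
\end{proof}

\begin{lemma}\label{l4}
Put $\varrho_K=2^{-r_2(K)}\kappa_K/\zeta_K(2)$. Summing over non-Galois cubic fields, we have
\[
\sum_{D_K\le X}\varrho_K=\delta X+O\big(X(\log X)^{-3}\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l3} with $\chi=1$, $G(s)=1/\zeta_K(2s)$ and $Y=X^{1/100}$. The coefficient $b_K(m)$ is then the number of squarefree ideals of norm $m$. For the exceptional fields, both $\varrho_K$ and $S(Y)/Y$ are $O((\log X)^2)$. So
\[
\sum_{D_K\le X}\varrho_K=\frac1Y\sum_{m\le Y}\sum_{D_K\le X}2^{-r_2(K)}b_K(m)+O\big(X(\log X)^{-3}\big).
\]
The number $b_K(m)$ depends only on the splitting types of the primes dividing $m$. Since $c^++c^-/2=5/24$, Theorem A(i) shows that the inner sum is
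\[
\frac{5X}{24\zeta(3)}\,\bar b(m)+O(X^{5/6}m^2).
\]
Here $\bar b$ is multiplicative. By \eqref{mass}, with $x=1/p$, the generating polynomial $\sum_k\bar b(p^k)u^k$ equals
\[
\frac{\frac16(1+u)^3+\frac12(1+u)(1+u^2)+\frac13(1+u^3)+x(1+u)^2+x^2(1+u)}{1+x+x^2}.
\]
In particular $\bar b(p)=1+O(1/p)$. So $\sum_m\bar b(m)m^{-s}=\zeta(s)H(s)$, where $H$ converges absolutely for $\Re s>1/2$. Hence $\sum_{m\le Y}\bar b(m)=H(1)Y+O(Y^{3/4})$. At $u=x$ the numerator above is $1+2x+4x^2+3x^3$, and therefore $5H(1)/(24\zeta(3))=\delta$.
\end{proof}

\subsection{Counting induced representations}

Let $M_2(X)$ be the number of pairs $(K,\theta)$ with $K$ a non-Galois cubic field and $D_KN\ff(\theta)\le X$. By Theorem B,
\[
M_2(X)=\sum_{(K,\chi)\in\cP(X)}S_{K,\chi}(X/D_K),
\]
where $S_{K,\chi}$ is the sum $S$ formed with
\[
G(s)=\frac{2^{-r_2(K)}}{\zeta_K(2s)}\sum_{\substack{\mathfrak c\mid2\\ \ff(\chi)\mid\mathfrak c^2}}N(2/\mathfrak c)^{1-2s}\prod_{\mathfrak p\mid\mathfrak c}\big(1-\chi(\mathfrak p)N\mathfrak p^{-s}\big).
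\]
For $\chi=1$ we have $\kappa_KG(1)=\varrho_K$, because $\sum_{\mathfrak c\mid2}|(\mathcal O_K/\mathfrak c)^\times|=8$.

By \eqref{triv}, \eqref{h2} and a dyadic decomposition, the fields with $D_K>X/Y_0$ contribute $O(X(\log Y_0)^3)=O(X\ell^6)$. The pairs in $\cE$ with $D_K>X^{1/2}$ contribute $O(X^{3/4}(\log X)^2)$, and so do their expected main terms. Lemma \ref{l3} applies to all the other pairs, with a total error of $O(X(\log X)^{-2})$. By Lemma \ref{l4} and partial summation,
\begin{equation}\label{M2}
M_2(X)=X\sum_{D_K\le X/Y_0}\frac{\varrho_K}{D_K}+O(X\ell^6)=\delta X\log X+O(X\ell^6).
\end{equation}

\subsection{Conclusion of the proof}

The image $\Gamma$ of $\Ind_K^\Q\theta$ is a subgroup of $W$ that maps onto $S_3$. We claim that only $O(X\ell^6)$ of the pairs in $M_2(X)$ have $\Gamma\ne W$. We may assume that $D_K\le X/Y_0$, and we put $Y=X/D_K$. If $\Gamma\ne W$, then $\Gamma\cap\{\pm1\}^3$ is a proper $S_3$-stable subgroup of $\{\pm1\}^3$. There are two cases.

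\emph{The subgroup has order at most $2$.} Then $\Gamma$ has order at most $12$ and has $S_3$ as a quotient, so it has no irreducible character of degree $3$. As in Lemma \ref{l3}, $\theta$ is the restriction of a character $\psi$ of $G_\Q$ with $\psi^2=1$. Each prime $p\nmid2D_K$ that ramifies in $\psi$ contributes $p^3$ to $N\ff(\theta)$. So there are $O(2^{\omega(D_K)}Y^{1/3})$ choices of $\psi$. By Lemma \ref{l1}, the total over $K$ is $O(XY_0^{-2/3}\log X)=O(X)$.

\emph{The subgroup is the kernel of the product of the three signs.} Then the product of the signs, viewed as a character of $\Gamma$, factors through $S_3$. If $\theta$ corresponds to $K(\sqrt\xi)$, this says that $N_{K/\Q}\xi$ is a square or $\disc K$ times a square. So the norm of the squarefree part $\mathfrak a$ of $(\xi)$ takes $O(Y^{1/2})$ values, all at most $8Y$. There are thus $O(Y^{2/3})$ choices of $\mathfrak a$ and $O(h_2(K)Y^{2/3})$ choices of $\theta$. By \eqref{h2}, the total over $K$ is $O(X)$. This proves the claim.

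Each member of $\cD$ comes from exactly one pair $(K,\theta)$. Indeed, the subgroups of index $3$ in $W$ are its Sylow $2$-subgroups, so they are conjugate. The restriction of the representation to one of them has a unique constituent of dimension one. Now \eqref{M2} gives the formula for $\cD(X)$.

Finally, every finite subgroup of $\GL_3(\Q)$ that is irreducible over $\Q$ is conjugate to a subgroup of $W$ that permutes the three axes transitively \cite{Ta}. So every representation counted by $I_3(X)$ has the form $\Ind_K^\Q\theta$ with $K$ cubic. By \eqref{quad}, the cyclic fields $K$ give $\ll X\sum_KD_K^{-0.7}\ll X$ representations. Hence $I_3(X)=\cD(X)+O(X\ell^6)$.\qed

\section{Proof of Theorem \ref{t3}}

\subsection{Two algebraic lemmas}

The tori with a given rational representation correspond to the isomorphism classes of stable lattices in it. By the Jordan--Zassenhaus theorem, the number of these classes is bounded in terms of the dimension. We need its exact value in one case.

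\begin{lemma}\label{l5}
Let $\Gamma=\prod_j\Gamma_j$ act on $V=\bigoplus_jV_j$, where the $\Gamma_j\subset\GL(V_j)$ consist of $a$ Weyl groups of type $A_1$, $b$ of type $B_2$ and $c$ of type $G_2$. Then $V$ contains exactly $2^{b+c}\lambda_{a+b}$ isomorphism classes of $\Gamma$-stable lattices.
\end{lemma}

\begin{proof}
The $V_j$ are absolutely irreducible and pairwise nonisomorphic. So two stable lattices are isomorphic exactly when they differ by a rational scalar on each $V_j$.

Let $L$ be a stable lattice and put $L_j=L\cap V_j$. In types $B_2$ and $G_2$, we may view $L_j$ as a fractional ideal of $\Q(i)$ or $\Q(\sqrt{-3})$ that is stable under conjugation. After scaling, $L_j$ is therefore
\begin{itemize}
\item $\Z$ in type $A_1$;
\item $\Z[i]$ or $(1+i)\Z[i]$ in type $B_2$;
\item $\Z[\zeta_3]$ or $\sqrt{-3}\,\Z[\zeta_3]$ in type $G_2$.
\end{itemize}
This gives $2^{b+c}$ choices. The only scalars that preserve this normalization are signs. These belong to $\Gamma$, so they fix $L$.

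For $v\in L$ and $g\in\Gamma_j$ we have $(g-1)v\in L_j$. Since $-1\in\Gamma_j$, it follows that $L/\bigoplus_jL_j$ is a subspace of
\[
F=\bigoplus_j\big(\tfrac12L_j/L_j\big)^{\Gamma_j}.
\]
The summands have dimension $1$, $1$ and $0$ over $\F_2$ in types $A_1$, $B_2$ and $G_2$, so $F\cong\F_2^{a+b}$. Conversely, every subspace of $F$ gives a stable lattice. That lattice meets each $V_j$ in $L_j$ exactly when the subspace contains no standard basis vector.
\end{proof}

\begin{lemma}\label{l6}
Uniformly in $\psi\in\cA$, there are $O(Y)$ representations $\rho\in\cB\cup\cC$ of conductor at most $Y$ such that $\psi$ factors through the image of $\rho$.
\end{lemma}

\begin{proof}
Let $k$ be the quadratic field attached to $\psi$. Suppose first that $\psi\ne\det\rho$. If $\rho\in\cB$, then $\rho=\Ind_k^\Q\theta$ with $\theta^2=1$. By \eqref{quad} and genus theory, there are $O(D_k^{2\eps}Y/D_k)=O(Y)$ choices. If $\rho\in\cC$, then $\rho=\rho_K\otimes\psi$, and \eqref{cond} shows that $D_K\ll Y$. Again there are $O(Y)$ choices.

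If $\psi=\det\rho$, then $\rho$ is induced from a complex character $\theta$ of $G_k$ of order $4$ or $6$. Let $p\ge5$ ramify in $\rho$. If the inertia is generated by a reflection, then $p\mid D_k$ and $\theta$ is unramified above $p$. Otherwise $p\nmid D_k$ and $p^2\mid\ff(\rho)$. So $\theta$ is unramified outside $6m$ for some $m$ with $D_km^2\ll Y$. For each $m$, class field theory gives $O(D_k^{1/2+\eps}12^{2\omega(m)})$ choices of $\theta$. The total is $O(Y^{1/2+2\eps})$.
\end{proof}

\subsection{Conclusion of the proof}

We use the following standard consequence of partial summation (compare \cite[Lemma 3.1]{Wa}). Suppose that
\[
\mathcal F_j(X)=(\alpha_j+o(1))\frac{X(\log X)^{d_j-1}}{(d_j-1)!},\qquad \alpha_j\ge0,\quad d_j\ge1,\quad\sum_jd_j=n .
\]
Then the number of tuples in $\prod_j\mathcal F_j$ whose conductors have product at most $X$ is
\begin{equation}\label{conv}
\Big(\prod_j\alpha_j+o(1)\Big)\frac{X(\log X)^{n-1}}{(n-1)!}.
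\end{equation}
By \eqref{AB} and Theorem \ref{t1}, the families $\cA$, $\cB$, $\cC$ satisfy the hypothesis, with $d_j$ equal to the dimension and with $\alpha_j=\alpha,\ \beta/2,\ \gamma/2$.

The other irreducible representations of dimension $d\le3$ satisfy it with $d_j=d$ and $\alpha_j=0$. For $d=1$ there is only the trivial character. For $d=2$ the image is cyclic or $S_3$. The representation then comes from a Dirichlet character of conductor at most $X^{1/2}$ or from a cubic field with $D_K\le X$, which gives $O(X)$ choices. For $d=3$ we use Theorem \ref{t2}. Under the assumption of part 2, the same holds for $4\le d\le n$.

The conductor is multiplicative in direct sums, and the number of lattices is bounded. By \eqref{conv}, the tori with a constituent outside $\cA\cup\cB\cup\cC$ therefore contribute $o(X(\log X)^{n-1})$ in both parts of the theorem.

Now consider tuples $(\rho_1,\rho_2,\dots)$ of total dimension $n$, with $a$ members from $\cA$, then $b$ from $\cB$, then $c$ from $\cC$. Call a tuple \emph{generic} if the image of $\bigoplus_j\rho_j$ is the full product of the images of the $\rho_j$.

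If the tuple is not generic, then for some $j$ the field cut out by $\rho_j$ meets the compositum of the other fields in a nontrivial Galois extension. Every nontrivial quotient of our three Weyl groups has a quotient of order $2$. So this extension contains a quadratic field, whose character $\psi$ factors through the image of $\rho_j$.

Fix the members other than $\rho_j$, and let $m$ be the product of their conductors. There are $O(1)$ choices of $\psi$. If $\dim\rho_j=1$, then $\rho_j=\psi$. If $\dim\rho_j=2$, then Lemma \ref{l6} leaves $O(X/m)$ choices of $\rho_j$. In either case, summing over the other members with \eqref{conv} shows that $O(X(\log X)^{n-2})$ tuples are not generic.

The members of a generic tuple are distinct, so $a!\,b!\,c!$ generic tuples give the same direct sum. By \eqref{conv} and Lemma \ref{l5}, the number of tori that they produce is asymptotic to
\[
\frac{2^{b+c}\lambda_{a+b}}{a!\,b!\,c!}\,\alpha^a\Big(\frac\beta2\Big)^b\Big(\frac\gamma2\Big)^c\,\frac{X(\log X)^{n-1}}{(n-1)!}.
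\]
Summing over $a+2b+2c=n$ gives \eqref{cn}.\qed

\section{Proof of Corollaries \ref{c1}, \ref{c2} and \ref{c3}}

For $n\le3$, part 1 of Theorem \ref{t3} counts all tori. This proves Corollaries \ref{c1} and \ref{c2}, with the values of $c_2$ and $c_3$ found in \S\ref{values}.

The group $\GL_2(\Z)$ has a single conjugacy class of subgroups of order $12$. By Lemma \ref{l5}, each member of $\cC$ gives two tori. So Theorem \ref{t1} gives the first assertion of Corollary \ref{c3}.

The subgroups of order $48$ in $\GL_3(\Z)$ are conjugate to $W$ over $\Q$ \cite{Ta}. Scale a $W$-stable lattice $L$ so that its intersections with the three axes span $\Z^3$. As in Lemma \ref{l5}, $L/\Z^3$ is then an $S_3$-stable subspace of $\frac12\Z^3/\Z^3$ that contains no standard basis vector. There are three such subspaces, of orders $1$, $2$ and $4$. The axes are those of the rotations of order $4$, so this order is an invariant of the conjugacy class of the image in $\GL_3(\Z)$. Each member of $\cD$ therefore gives exactly one torus for each of the three classes, and Theorem \ref{t2} gives the second assertion.\qed

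\section{Explicit computation of the constants}

\subsection{The local factors $m_2$ and $m_3$}\label{local}

The sums \eqref{mp} are local masses of the kind studied by K. Kedlaya \cite{Ke}. We compute them directly. Put $x=1/p$.

If $E$ is not totally ramified, then the restriction of $\rho_E$ to inertia is $1\oplus\psi_0$, where $\psi_0$ corresponds to a character of $\Z_p^\times$ of order at most $2$. For each $\psi_0$, the sum of $1/|\Aut E|$ over the corresponding $E$ is $1$. These algebras therefore contribute
\[
\sum_{\psi_0,\psi_p}\frac1{\ff(\psi_p)\ff(\psi_0\psi_p)}=\Big(\sum_{\psi_p}\frac1{\ff(\psi_p)}\Big)^2 .
\]
This equals $(1+x)^2$ for $p=3$, and $(1+x^2+2x^3)^2=9/4$ for $p=2$.

Let $p=3$ and let $E$ be totally ramified. The wild inertia has no nonzero fixed vector in $\rho_E$, so a tame twist does not change the conductor. By \eqref{mass}, these algebras contribute $2x^2$. Hence $m_3=1+2x+3x^2$, as for $p\ge5$.

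For $p=2$ the only totally ramified algebra is $\Q_2(2^{1/3})$, which is tame and has no nontrivial automorphism. Its four twists have conductor exponents $2,4,6,6$, so it contributes $11/32$. Hence $m_2=9/4+11/32=83/32$, whereas $1+2x+3x^2=88/32$.

Since $(1-x)^2(1+2x+3x^2)=1-4x^3+3x^4$, we obtain
\[
\frac13\prod_p\Big(1-\frac1p\Big)^2m_p=\frac13\cdot\frac{83}{88}\prod_p\Big(1-\frac4{p^3}+\frac3{p^4}\Big)=\gamma .
\]

\subsection{The constants $c_2$ and $c_3$}\label{values}

Let $s_m$ be the number of subspaces of $\F_2^m$, so that $s_0,s_1,s_2,s_3=1,2,5,16$. Inclusion and exclusion give $\lambda_m=\sum_j(-1)^j\binom mjs_{m-j}$. Thus $\lambda_0=\lambda_1=1$, $\lambda_2=2$ and $\lambda_3=6$. By \eqref{cn},
\[
c_2=\alpha^2+\beta+\gamma\approx0.729,\qquad c_3=\tfrac12\alpha^3+\alpha\beta+\tfrac12\alpha\gamma\approx0.275 .
\]

\begin{thebibliography}{99}

\bibitem{ASVW} S. A. Altu\u g, A. Shankar, I. Varma, K. H. Wilson, The number of $D_4$-fields ordered by conductor, J. Eur. Math. Soc. 23 (2021), 2733--2785.

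\bibitem{Bh} M. Bhargava, The density of discriminants of quartic rings and fields, Ann. of Math. 162 (2005), 1031--1063.

\bibitem{BSTTTZ} M. Bhargava, A. Shankar, T. Taniguchi, F. Thorne, J. Tsimerman, Y. Zhao, Bounds on 2-torsion in class groups of number fields and integral points on elliptic curves, J. Amer. Math. Soc. 33 (2020), 1087--1099.

\bibitem{BTT} M. Bhargava, T. Taniguchi, F. Thorne, Improved error estimates for the Davenport--Heilbronn theorems, Math. Ann. 389 (2024); arXiv:2107.12819.

\bibitem{CKPS} S. Chan, P. Koymans, C. Pagano, E. Sofos, Averages of multiplicative functions along equidistributed sequences, arXiv:2402.08710.

\bibitem{CDO} H. Cohen, F. Diaz y Diaz, M. Olivier, Enumerating quartic dihedral extensions of $\Q$, Compositio Math. 133 (2002), 65--93.

\bibitem{EV} J. Ellenberg, A. Venkatesh, Counting extensions of function fields with bounded discriminant and specified Galois group, in: Geometric Methods in Algebra and Number Theory, Progr. Math. 235, Birkh\"auser, 2005.

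\bibitem{Er} P. Erd\H os, On the sum $\sum_{k=1}^x d(f(k))$, J. London Math. Soc. 27 (1952), 7--15.

\bibitem{EST} D. Essouabri, C. Salinas Zavala, L. T\'oth, Mean values of multivariable multiplicative functions and applications to the average number of cyclic subgroups and multivariable averages associated with the LCM function, arXiv preprint, 2021.

\bibitem{Fr} M. Friedrichsen, A secondary term for $D_4$ quartic fields ordered by conductor, arXiv:2111.03982.

\bibitem{JPSS} H. Jacquet, I. Piatetski-Shapiro, J. Shalika, Automorphic forms on $\GL(3)$, II, Ann. of Math. 109 (1979), 213--258.

\bibitem{Ke} K. Kedlaya, Mass formulas for local Galois representations, Int. Math. Res. Not. (2007), no. 17.

\bibitem{Kl} J. Kl\"uners, The distribution of number fields with wreath products as Galois groups, arXiv:1108.5597.

\bibitem{KM} E. Kowalski, P. Michel, Zeros of families of automorphic $L$-functions close to 1, Pacific J. Math. 207 (2002), 411--431.

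\bibitem{KLST} P. Koymans, R. J. Lemke Oliver, E. Sofos, F. Thorne, Asymptotics for 6-torsion and $D_6$-extensions, arXiv:2512.21920.

\bibitem{L1} J. Lee, Counting algebraic tori over $\Q$ by Artin conductor, arXiv:2104.02855.

\bibitem{L2} J. Lee, Counting 3-dimensional algebraic tori over $\Q$, arXiv:2108.09001.

\bibitem{L3} J. Lee, An upper bound for counting algebraic tori over $\Q$ by Artin conductor, arXiv:2608.03651.

\bibitem{PTW} L. B. Pierce, C. L. Turnage-Butterbaugh, M. M. Wood, An effective Chebotarev density theorem for families of number fields, with an application to $\ell$-torsion in class groups, Invent. Math. 219 (2020), 701--778.

\bibitem{Ta} K. Tahara, On the finite subgroups of $\GL(3,\Z)$, Nagoya Math. J. 41 (1971), 169--209.

\bibitem{Wa} J. Wang, Malle's conjecture for $S_n\times A$ for $n=3,4,5$, Compositio Math. 157 (2021), 83--121.

\bibitem{Wo} D. Wolke, Multiplikative Funktionen auf schnell wachsenden Folgen, J. Reine Angew. Math. 251 (1971), 54--67.

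\end{thebibliography}

\end{document}
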